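# Algebras among the indecomposable Soergel bimodules

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $(W,S)$ be a Coxeter system with $S$ finite, and let $B_w$ ($w\in W$) be its indecomposable Soergel bimodules. In the work of Lusztig and Vogan [LV], the involutions of $W$ appear as the elements $w$ for which $B_w$ has a symmetry exchanging its two sides. The resulting Hecke module is filtered by two-sided cells.

Each left cell contains a distinguished involution $d$. Klein [K] and Elias and Hogancamp [EH] conjectured that $B_d$ carries much more structure, namely that of a graded Frobenius algebra in the category of Soergel bimodules. This is so when $d$ is the longest element $w_J$ of a finite parabolic subgroup $W_J$. For finite $W$, Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang [MMMTZ] proved it after division by the cells below that of $d$. To our knowledge the conjecture itself has remained open.

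We prove, for every Coxeter group, that if $B_w$ has any graded algebra structure, then
$$w=yw_Jy^{-1},\qquad l(w)=2l(y)+l(w_J),\qquad \mathbf a(w)=l(w_J)$$
for some $y$ and some finite $W_J$ (Theorem 5.1). It follows that a two-sided cell contains an element whose bimodule is an algebra if and only if it contains some $w_J$ (6.1). The conjecture is therefore false in types $A_8,B_5,D_4,F_4,H_3$, and in every Coxeter group with a parabolic subgroup of one of these types. It also fails over the coinvariant algebra, hence for graded projective functors on category $\mathcal O$ (Proposition 6.5).

The proof recovers $W_J$ from the multiplication. Relative hard Lefschetz makes the algebra separable, as in the cell quotients of [EW2] and [MMMTZ]. Over the field of fractions, a module attached to the top stalk gives a finitely supported function $m$ on $W$. We show that $m$ is monotone across every reflecting hyperplane. The stabilizer of its barycentre is then the required parabolic subgroup, as in Tits' argument for finite subgroups of $W$.

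**0.2.** The problem behind this paper is Lusztig's conjecture [L, 13.12] that every two-sided cell meets a finite parabolic subgroup. We fall short of proving it. Theorem 5.1 shows that the Frobenius conjecture would have implied it, and also that this approach works only for the cells containing some $w_J$. We do not decide whether the conditions of Theorem 5.1 are sufficient for an individual element $w$.

## Contents

1. Preliminaries on Soergel bimodules.
2. The Frobenius structure.
3. A trace formula.
4. Monotonicity across walls.
5. The parabolic subgroup attached to an algebra.
6. Applications.

## 1. Preliminaries on Soergel bimodules

**1.1.** We write $l$ for the length and $\le$ for the Bruhat order. Let $\mathfrak h$ be the real reflection faithful representation used in [EW1]. The roots lie in $\mathfrak h^*$, and $r_\alpha$ is the reflection in the root $\alpha$. For $\alpha>0$ we have $x<xr_\alpha$ if and only if $x\alpha>0$.

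Let $\mathbf k$ be $\mathbf R$ or $\mathbf C$. Let $R$ be the ring of $\mathbf k$-valued polynomial functions on $\mathfrak h$, with $\mathfrak h^*$ in degree $2$, and let $Q$ be its field of fractions.

(a) *Let $\mathfrak p\subset R$ be a prime of height one and let $g\ne g'$ be elements of $W$. If $g^{-1}\phi\equiv g'^{-1}\phi \bmod\mathfrak p$ for all $\phi\in R$, then $\mathfrak p=(\alpha)$ and $g'=gr_\alpha$ for a root $\alpha$.*

Indeed, taking $\phi$ linear shows that $g^{-1}g'-1$ has rank one on $\mathfrak h^*$, with image in $\mathfrak p$. Reflection faithfulness gives the assertion.

**1.2.** Let $\mathcal C$ be the category of Soergel bimodules. We write $BB'$ for $B\otimes_RB'$ and $\mathrm{Hom}^j$ for the morphisms of degree $j$. Let $c_xc_y=\sum_zh_{x,y,z}c_z$ be the product of Kazhdan–Lusztig basis elements. Set
$$\mathbf a(z)=\sup_{x,y}\deg h_{x,y,z},\qquad \Delta(z)=l(z)-2\deg P_{1,z}.$$
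An element $z$ is a *distinguished involution* if $\mathbf a(z)=\Delta(z)$. We use the following results of Soergel [S2] and Elias–Williamson [EW1], [EW2].

(a) *The graded multiplicity of $B_z$ in $B_xB_y$ is $h_{x,y,z}$. This Laurent polynomial is invariant under inversion of the variable.*

(b) *$\mathrm{Hom}^j(B_x,B_y)=0$ for $j<0$, and $\mathrm{Hom}^0(B_x,B_y)$ has dimension $\delta_{x,y}$. The lowest degree in which $\mathrm{Hom}(R,B_z)$ is nonzero is $\Delta(z)$, and the same holds for $\mathrm{Hom}(B_z,R)$.*

(c) *$B_{z^{-1}}$ is both a left and a right dual of $B_z$. For $B_s=R\otimes_{R^s}R[1]$ the evaluation map is $\mathrm{ev}(\phi\otimes\psi\otimes\chi)=\phi\,\partial_s(\psi)\,\chi$, where $\partial_s\psi=(\psi-s\psi)/\alpha_s$.*

(d) (Relative hard Lefschetz.) *Fix $\lambda\in\mathfrak h^*$ dominant and regular. Multiplication by $\lambda^j$ between the two factors induces an isomorphism $H^{-j}(B_xB_y)\to H^j(B_xB_y)$ for all $j\ge0$.*

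Here $H^j$ is perverse cohomology. A morphism of degree $i$ induces, functorially, maps $H^j\to H^{j+i}$.

**1.3.** For $B\in\mathcal C$ the localization $B_Q=B\otimes_RQ$ is a $Q$-bimodule containing $B$, and
$$B_Q=\bigoplus_{x\in W}B^x,\qquad B^x=\{b:\ b\phi=x(\phi)b\text{ for all }\phi\in Q\}.$$
Localization commutes with tensor products. We have $\dim_QB_w^x=P_{x,w}(1)$. In particular $B_w^x=0$ unless $x\le w$, and $\dim_QB^w_w=1$. We denote by $R_x$ the bimodule $R$ with the right action twisted by $x$.

The next lemma expresses the pivotal structure of $\mathcal C$ after localization.

**Lemma 1.4.** *For a morphism $\Phi:BB'\to R$ in $\mathcal C$ there is a morphism $\Phi^\circ:B'B\to R$ of the same degree such that*
$$\Phi(b\otimes b')=(-1)^{l(x)}\,x\big(\Phi^\circ(b'\otimes b)\big)\qquad(b\in B^x,\ b'\in B'^{\,x^{-1}}).\tag{a}$$

We may assume that $B=B_{s_1}\cdots B_{s_n}$. By 1.2(c), $\Phi$ is the composite of a morphism $B'\to B_{s_n}\cdots B_{s_1}$ with the nested evaluation map. It therefore suffices to prove (a) when $\Phi$ and $\Phi^\circ$ are both nested evaluation maps.

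For $n=1$, the spaces $B_s^1$ and $B_s^s$ are spanned by $b_\pm=\alpha_s\otimes1\pm1\otimes\alpha_s$. One finds $\mathrm{ev}(b_+\otimes b_+)=\mathrm{ev}(b_-\otimes b_-)=4\alpha_s$. Since $-s(\alpha_s)=\alpha_s$, this proves (a).

In general take $b=b_1\otimes\dots\otimes b_n$ and $b'=b_n'\otimes\dots\otimes b_1'$ with homogeneous factors, say $b_i\in B_{s_i}^{x_i}$. Both sides of (a) vanish unless each $b_i'$ lies in $B_{s_i}^{x_i^{-1}}$. In that case $x=x_1\cdots x_n$, and
$$\Phi(b\otimes b')=\prod_i x_1\cdots x_{i-1}\big(\mathrm{ev}(b_i\otimes b_i')\big),\qquad x\big(\Phi^\circ(b'\otimes b)\big)=\prod_i x_1\cdots x_{i}\big(\mathrm{ev}(b_i'\otimes b_i)\big).$$
So (a) follows from the case $n=1$. ∎

The following is a form of [S2, 6.10].

**Lemma 1.5.** *Let $\alpha>0$ be a root, $\mathfrak p=(\alpha)$ and $B\in\mathcal C$. If $R_x\otimes_RR_{\mathfrak p}$ is a direct summand of the bimodule $B\otimes_RR_{\mathfrak p}$, then $x\alpha>0$.*

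Put $r=r_\alpha$ and $N=R\otimes_{R^r}R_{\mathfrak p}$. The elements outside $\mathfrak p$ act invertibly on $N$ from both sides. We claim that the localization of a Bott–Samelson bimodule is a direct sum of bimodules $R_xR_{\mathfrak p}$ with $x\alpha>0$ and of bimodules $R_xN$.

We argue by induction, multiplying on the left by $B_s$. Let $M$ be $R_{\mathfrak p}$ or $N$. If $x^{-1}sx\neq r$, then $B_sR_xM\cong R_xM\oplus R_{sx}M$, and $sx\alpha$ has the same sign as $x\alpha$. If $x^{-1}sx=r$, then $B_sR_xM$ is a sum of copies of $R_xN$. This proves the claim.

All these bimodules have local endomorphism rings, so the Krull–Schmidt theorem gives the lemma. ∎

## 2. The Frobenius structure

**2.1.** We say that $B_w$ *is an algebra* if there are homogeneous morphisms $\eta:R\to B_w$ and $\mu:B_wB_w\to B_w$ satisfying the unit and associativity axioms. From here to the end of Section 5 we fix such a structure. We write $k$ for the degree of $\eta$, so that $\mu$ has degree $-k$, and $A$ for the ring $B_w$. It contains $R$ as a subring.

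**Lemma 2.2.** *We have $w=w^{-1}$ and $k=\mathbf a(w)=\Delta(w)=\deg h_{w,w,w}$. The leading coefficient of $h_{w,w,w}$ is $1$.*

Since $\eta\neq0$ we have $k\ge\Delta(w)$. Since $\mu(\eta\otimes1)=1$, the shift of $B_w$ by $k$ is a summand of $B_wB_w$, so $\deg h_{w,w,w}\ge k$.

Suppose that $h_{x,y,w}$ has degree $j$ and leading coefficient $\gamma$. Then $\mathrm{Hom}^{\Delta(w)-j}(R,B_xB_y)$ has dimension at least $\gamma$. This space is isomorphic to $\mathrm{Hom}^{\Delta(w)-j}(B_{x^{-1}},B_y)$. By 1.2(b) we get $j\le\Delta(w)$, and equality forces $x^{-1}=y$ and $\gamma=1$. Thus
$$\mathbf a(w)\le\Delta(w)\le k\le\deg h_{w,w,w}\le\mathbf a(w),$$
and all the assertions follow. ∎

**2.3.** Choose a nonzero $\epsilon\in\mathrm{Hom}^k(B_w,R)$. The morphism $\epsilon\mu$ has degree $0$, and it is nonzero because $\epsilon\mu(\eta\otimes1)=\epsilon$. By 1.2(b),(c), the space $\mathrm{Hom}^0(B_wB_w,R)$ is the line spanned by the evaluation map. So $(a,b)\mapsto\epsilon(ab)$ is a perfect pairing, and $A$ is automatically a Frobenius algebra.

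Accordingly there is an element $\omega=\sum_ia_i\otimes b_i\in A\otimes_RA$ such that
$$\sum_ia_i\,\epsilon(b_ic)=c=\sum_i\epsilon(ca_i)\,b_i\qquad(c\in A).\tag{a}$$
From (a) and associativity we get $c\,\omega=\omega\,c$ for all $c\in A$. Hence for $\phi\in R$ the element
$$E(\phi)=\sum_ia_i\phi b_i$$
lies in the centre of $A$. We show:

(b) *$E(\lambda^k)$ is a nonzero scalar $\kappa\in\mathbf k$.*

The morphism $\delta:B_w\to B_wB_w$, $c\mapsto c\,\omega$, has degree $-k$ and satisfies $(\epsilon\otimes1)\delta=1$. The composite $\mu\lambda^k\delta$ has degree $0$, so it is a scalar $\kappa$. Evaluating at $1\in A$ gives $E(\lambda^k)=\kappa$.

By Lemma 2.2, $B_w$ occurs exactly once in $H^{-k}(B_wB_w)$ and exactly once in $H^k(B_wB_w)$. The map induced by $\delta$ is an isomorphism onto the first copy, because $\delta$ has a left inverse. The map induced by $\mu$ is an isomorphism on the second copy, because $\mu$ has a right inverse. By 1.2(d), $\lambda^k$ carries the first copy isomorphically onto the second. Hence $\kappa\ne0$.

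## 3. A trace formula

**3.1.** The localization $\mathbb A=A\otimes_RQ$ is a ring containing $Q$. It is graded by $W$, with components $\mathbb A_x=B_w^x$. The component $\mathbb A_1$ is the centralizer of $Q$, a finite dimensional $Q$-algebra. The map $\epsilon$ extends to $\mathbb A\to Q$ and vanishes on $\mathbb A_x$ for $x\ne1$. It pairs $\mathbb A_{x^{-1}}$ perfectly with $\mathbb A_x$. We have
$$\epsilon(ab)=(-1)^{l(x)}\,x\big(\epsilon(ba)\big)\qquad(a\in\mathbb A_x,\ b\in\mathbb A_{x^{-1}}).\tag{a}$$
Indeed, the morphism $(\epsilon\mu)^\circ$ of Lemma 1.4 has degree $0$, so it is a scalar multiple of $\epsilon\mu$. Taking $a=1$ shows that the scalar is $1$.

**Lemma 3.2.** *For $c\in\mathbb A_1$ and $\phi\in R$ we have*
$$\epsilon\big(cE(\phi)\big)=\sum_{x\in W}(-1)^{l(x)}\,x(\phi)\,\mathrm{tr}(c,\mathbb A_x),\tag{a}$$
*where $c$ acts by left multiplication on the left $Q$-vector space $\mathbb A_x$. The algebra $\mathbb A_1$ is semisimple.*

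Over $Q$ we may compute $\omega$ using a basis $a_i\in\mathbb A_{x_i}$ of $\mathbb A$ and the elements $b_i\in\mathbb A_{x_i^{-1}}$ defined by $\epsilon(b_ia_j)=\delta_{i,j}$. By 3.1(a),
$$\epsilon(ca_i\phi b_i)=x_i(\phi)\,\epsilon(ca_ib_i)=(-1)^{l(x_i)}\,x_i(\phi)\,x_i\big(\epsilon(b_ica_i)\big).$$
The last factor is the coefficient of $a_i$ in $ca_i$ for the left $Q$-structure. Summing over $i$ gives (a).

Now take $\phi=\lambda^k$. By 2.3(b), $\epsilon$ vanishes on every nilpotent element of $\mathbb A_1$. So the radical of $\mathbb A_1$ is orthogonal to $\mathbb A_1$ under a perfect pairing, and it is zero. ∎

**3.3.** Left multiplication on the line $\mathbb A_w$ defines a homomorphism $\mathbb A_1\to Q$. By semisimplicity there is a central idempotent $f$ of $\mathbb A_1$ such that $f\mathbb A_1=Qf$ and $f\mathbb A_w=\mathbb A_w$. We set
$$m(g)=\dim_Q\mathbb A_gf,\qquad \mathcal T=\{g\in W:\ m(g)\ne0\},\qquad\theta=\epsilon(f).$$
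The set $\mathcal T$ is finite and $m(1)=1$.

By 3.1(a) with $x=1$, we have $\epsilon(fba)=\epsilon(baf)$ for $b\in\mathbb A_{g^{-1}}$ and $a\in\mathbb A_g$. Hence $(b,a)\mapsto\epsilon(ba)$ restricts to a perfect pairing of $f\mathbb A_{g^{-1}}$ with $\mathbb A_gf$. In particular $\theta\neq0$ and $\dim_Qf\mathbb A_{g^{-1}}=m(g)$. Since $f\mathbb A_1f=Qf$, we have
$$ba=\theta^{-1}\epsilon(ba)f\qquad(b\in f\mathbb A_{g^{-1}},\ a\in\mathbb A_gf).\tag{a}$$
We record three consequences.

(b) *If $a\in\mathbb A_gf$ and $b\in f\mathbb A_{g'^{-1}}$ are nonzero, then $ab\ne0$. Hence $gg'^{-1}\le w$ for all $g,g'\in\mathcal T$.*

By (a) there is $a'$ with $ba'=f$, and then $aba'=a$.

(c) *If $f\mathbb A_hf\ne0$, then $m(gh)=m(g)$ for all $g\in W$.*

By (a), every nonzero homogeneous element of the ring $f\mathbb Af$ has a homogeneous left inverse. Hence it is invertible. Right multiplication by such an element of degree $h$ identifies $\mathbb A_gf$ with $\mathbb A_{gh}f$.

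(d) *We have $f\mathbb A_wf\ne0$. If $g,g'\in\mathcal T$ and $gg'^{-1}=w$, then $f\mathbb A_{g'^{-1}}f\ne0$.*

Since $w=w^{-1}$ we have $m(w)=\dim_Qf\mathbb A_w=1$, so $\mathbb A_w=f\mathbb A_wf$. With $a,b$ as in (b), the product $ab$ is a nonzero element of $\mathbb A_w$. Thus $abf=ab\neq0$, and $bf\ne0$.

**3.4.** Let $\mathcal R$ be the set of positive roots $\alpha$ such that $m(gr_\alpha)=m(g)$ for all $g\in W$.

**Lemma 3.5.** *The element $\theta$ is a nonzero constant times $\prod_{\alpha\in\mathcal R}\alpha$. Moreover $|\mathcal R|=k$.*

For $\phi\in R$ put
$$\Theta(\phi)=\sum_{g\in W}(-1)^{l(g)}\,m(g)\,g^{-1}(\phi)\in R.$$
Lemma 3.2 with $c=f$ gives $\epsilon(fE(\phi))=\Theta(\phi)$.

As $E(\phi)$ is central, it lies in $\mathbb A_1$. So $fE(\phi)=\psi f$ for some $\psi\in Q$, and $\Theta(\phi)=\psi\theta$. Right multiplication by $\psi$ preserves $Af$, which is a nonzero, finitely generated, torsion free right $R$-module. Since $R$ is normal, $\psi\in R$. For $\phi=\lambda^k$ we have $\psi=\kappa$. We conclude that $\theta=\kappa^{-1}\Theta(\lambda^k)$ is a homogeneous polynomial of ordinary degree $k$, and that it divides every $\Theta(\phi)$.

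Let $\mathfrak p$ be a prime of height one containing $\theta$. Then $\Theta(R)\subset\mathfrak p$. Distinct homomorphisms from $R$ to the field of fractions of $R/\mathfrak p$ are linearly independent. Using 1.1(a), we see that $\mathfrak p=(\alpha)$ for a positive root $\alpha$, and that the terms indexed by $g$ and $gr_\alpha$ cancel modulo $\mathfrak p$. This means that $\alpha\in\mathcal R$.

Conversely let $\alpha\in\mathcal R$. Then $r_\alpha\Theta(\phi)=-\Theta(\phi)$ for all $\phi$, so $\alpha$ divides $\theta$. Choose $p\in\ker\alpha$ such that $gp\ne p$ for all $g\in\mathcal T\setminus\{1,r_\alpha\}$. Choose $\phi\in R$ which vanishes to order two at these points $gp$, and which agrees with $\alpha$ to first order at $p$. Then $\Theta(\phi)$ agrees with $2\alpha$ to first order at $p$. Hence $\alpha^2$ does not divide $\theta$.

This gives the factorization of $\theta$. Comparing degrees gives $|\mathcal R|=k$. ∎

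## 4. Monotonicity across walls

**4.1.** In this section we fix a root $\alpha$. We set $r=r_\alpha$, $\mathfrak p=(\alpha)$, $\mathcal O=R_{\mathfrak p}$ and
$$Y=Af\,\mathcal O\subset\mathbb Af.$$
This is a right $\mathcal O$-lattice in $\mathbb Af$, and it is stable under left multiplication by $A$. For a prime $\mathfrak q$ of $R$ we write $A_{\mathfrak q}=A\otimes_RR_{\mathfrak q}\subset\mathbb A$. By 2.3(a),

(a) *an element $c\in\mathbb A$ lies in $A_{\mathfrak q}$ if $\epsilon(Ac)\subset R_{\mathfrak q}$.*

**Lemma 4.2.** *Assume that $m(g)>m(gr)$. Then there exist $a\in Y\cap\mathbb A_gf$ and $b\in f\mathbb A_{g^{-1}}$ such that*
$$\epsilon(ba)=1,\qquad Yb\subset A_{g\mathfrak p}.$$

The ring $R\otimes_{\mathbf k}\mathcal O$ acts on $Y$, and it acts on $\mathbb A_xf$ through $\phi\otimes\psi\mapsto x^{-1}(\phi)\psi$. By 1.1(a), the kernels of these homomorphisms for $x$ and $x'$ are comaximal unless $x'\in\{x,xr\}$. Hence $Y$ is the direct sum of its intersections with the spaces $\mathbb A_xf\oplus\mathbb A_{xr}f$.

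Let $V=\mathbb A_gf$, $V'=\mathbb A_{gr}f$ and $\Lambda=Y\cap(V\oplus V')$. Let $\Lambda_V$ and $\Lambda_{V'}$ be the two projections of $\Lambda$. Then $\Lambda_V$ is also the projection of $Y$ to $V$, and
$$\Lambda_V/(\Lambda\cap V)\cong\Lambda_{V'}/(\Lambda\cap V').$$
The right side is generated over $\mathcal O$ by $m(gr)$ elements, while $\Lambda_V$ is free of rank $m(g)>m(gr)$. So there is $a\in\Lambda\cap V$ outside $\Lambda_V\mathfrak p$.

Choose an $\mathcal O$-linear form on $\Lambda_V$ taking the value $1$ at $a$. By 3.3 it has the form $\epsilon(b\,\cdot\,)$ with $b\in f\mathbb A_{g^{-1}}$. Thus $\epsilon(ba)=1$ and $\epsilon(bY)\subset\mathcal O$.

For $a'\in Y$, only the component of $a'$ in $V$ contributes to $\epsilon(a'b)$ and to $\epsilon(ba')$. By 3.1(a),
$$\epsilon(a'b)=\pm g\big(\epsilon(ba')\big)\in R_{g\mathfrak p}.$$
Since $AY\subset Y$, the inclusion $Yb\subset A_{g\mathfrak p}$ follows from 4.1(a). ∎

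**Proposition 4.3.** *If $m(g)>m(gr)$ and $m(g')>m(g'r)$, then the roots $g\alpha$ and $g'\alpha$ have the same sign.*

The hypothesis implies that neither $\alpha$ nor $-\alpha$ is in $\mathcal R$. By Lemma 3.5, $\theta$ is a unit of $\mathcal O$.

Take $(a,b)$ for $g$ and $(a',b')$ for $g'$ as in Lemma 4.2. Put $x=g'g^{-1}$ and $\mathfrak q=g\mathfrak p$, and consider
$$c=a'b\in A_{\mathfrak q}\cap\mathbb A_x,\qquad c'=ab'\in A_{g'\mathfrak p}\cap\mathbb A_{x^{-1}}.$$
By 3.3(a) we have $b'a'=\theta^{-1}f$. Hence, using 3.1(a),
$$\epsilon(c'c)=\epsilon(a\theta^{-1}b)=g(\theta)^{-1}\epsilon(ab)=\pm g(\theta)^{-1},$$
which is a unit of $R_{\mathfrak q}$.

We can write $c'=c''\phi^{-1}$ with $c''\in A\cap\mathbb A_{x^{-1}}$ and $\phi\in R\setminus g'\mathfrak p$. Then $c'=x^{-1}(\phi)^{-1}c''$, and $x^{-1}(\phi)\notin\mathfrak q$. So $\epsilon(c'A_{\mathfrak q})\subset R_{\mathfrak q}$. It follows that
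$$z\mapsto c\,\epsilon(c'c)^{-1}\epsilon(c'z)$$
is a bimodule projection of $A_{\mathfrak q}$ onto $cR_{\mathfrak q}\cong R_x\otimes_RR_{\mathfrak q}$.

By Lemma 1.5, $x$ sends the positive one of the roots $\pm g\alpha$ to a positive root. Since $x(g\alpha)=g'\alpha$, this is the assertion. ∎

## 5. The parabolic subgroup attached to an algebra

**Theorem 5.1.** *Let $(W,S)$ be a Coxeter system with $S$ finite, and let $w\in W$ be such that $B_w$ is an algebra. Then $w$ is a distinguished involution. There exist $y\in W$ and $J\subset S$, with $W_J$ finite, such that*
$$w=yw_Jy^{-1},\qquad l(w)=2l(y)+l(w_J),\qquad\mathbf a(w)=l(w_J).$$

The first assertion is contained in Lemma 2.2. The others are proved in 5.2–5.4.

**5.2.** Fix $\rho\in\mathfrak h$ with $\alpha_s(\rho)>0$ for all $s\in S$, and put
$$\beta=\sum_{g\in W}m(g)\,g^{-1}\rho.$$
For any root $\alpha$ we have
$$\alpha(\beta)=\sum_{g:\ g\alpha>0}\big(m(g)-m(gr_\alpha)\big)\,(g\alpha)(\rho).$$
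The numbers $(g\alpha)(\rho)$ in this sum are positive. No two of the differences have opposite signs. Indeed, suppose that $m(g)>m(gr_\alpha)$ and $m(g')<m(g'r_\alpha)$, with $g\alpha$ and $g'\alpha$ positive. Then the pair $g,\ g'r_\alpha$ contradicts Proposition 4.3. We deduce:

(a) *If $\alpha(\beta)\ge0$, then $m(g)\ge m(gr_\alpha)$ whenever $g\alpha>0$.*

(b) *A positive root $\alpha$ lies in $\mathcal R$ if and only if $\alpha(\beta)=0$.*

**5.3.** The Tits cone is convex, so it contains $\beta$. Write $\beta=y\beta_0$ with $\beta_0$ in the closed fundamental chamber. The stabilizer of $\beta_0$ is a standard parabolic subgroup $W_J$, and we take $y$ to be the shortest element of $yW_J$.

The stabilizer $yW_Jy^{-1}$ of $\beta$ is generated by reflections. By 5.2(b) it preserves the finite nonempty set $\mathcal T$ under right multiplication, so $W_J$ is finite. By 5.2(b) again, $|\mathcal R|$ is the number of reflections in $W_J$. Lemmas 2.2 and 3.5 now give
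$$\mathbf a(w)=k=|\mathcal R|=l(w_J).$$

Put $m_0(g)=m(gy^{-1})$. Its support is $\mathcal T_0=\mathcal Ty$. If $\alpha>0$ then $(y\alpha)(\beta)=\alpha(\beta_0)\ge0$. Applying 5.2(a) to the root $y\alpha$ and the element $gy^{-1}$, we obtain $m_0(g)\ge m_0(gr_\alpha)$ whenever $g<gr_\alpha$. So $m_0$ is decreasing for the Bruhat order. It is also right $W_J$-invariant, and $m_0(y)=1$. With $z=yw_J$, we conclude:

(a) *$\mathcal T_0$ contains every $g\le z$.*

If $m(gh)=m(g)$ for all $g$, then $h$ fixes $\beta$. Hence 3.3(c) gives:

(b) *If $f\mathbb A_hf\ne0$, then $h\in yW_Jy^{-1}$.*

**5.4.** Recall the Demazure product. The set $\{g g'^{-1}:\ g\le z,\ g'\le z\}$ has a greatest element $w'$. It can be written as $w'=zz'^{-1}$ with $z'\le z$ and $l(w')=l(z)+l(z')$.

Since $\mathcal T_0\mathcal T_0^{-1}=\mathcal T\mathcal T^{-1}$, it follows from 5.3(a) and 3.3(b) that $w'\le w$. On the other hand, 3.3(d) and 5.3(b) show that $w=(yh)y^{-1}$ for some $h\in W_J$. Both $yh$ and $y$ are $\le z$, so $w\le w'$. Therefore
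$$w=zz'^{-1}=(zy^{-1})(z'y^{-1})^{-1},\qquad zy^{-1},\ z'y^{-1}\in\mathcal T.$$
Applying 3.3(d) and 5.3(b) once more, we get $z'\in yW_J$.

For $s\in J$ we have $zs<z$. If we also had $z's<z'$, then $w=(zs)(z's)^{-1}$ would have length less than $l(z)+l(z')$. So $z'$ is the shortest element of $yW_J$, that is, $z'=y$. Thus $w=yw_Jy^{-1}$ and $l(w)=l(yw_J)+l(y)$. This completes the proof of Theorem 5.1. ∎

## 6. Applications

**6.1.** Lusztig's properties P1–P15 hold for $(W,l)$. This follows from [L, Ch. 15], the positivity theorem of [EW1], and the boundedness of $\mathbf a$ proved by Chen and Hu [CH]. We show:

(a) *A two-sided cell contains an element $w$ such that $B_w$ is an algebra if and only if it contains the longest element of a finite standard parabolic subgroup.*

Suppose that $B_w$ is an algebra. By Theorem 5.1 we have $w\le_{LR}w_J$ and $\mathbf a(w)=l(w_J)=\mathbf a(w_J)$. By P11, $w\sim_{LR}w_J$. Conversely, $B_{w_J}$ is a shift of $R\otimes_{R^{W_J}}R\cong\mathrm{End}_{R^{W_J}}(R)$, which is a graded algebra.

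**6.2.** The table lists a value of $\mathbf a$ and all the numbers $l(w_J)$ for four finite groups; see [GP] for the values of $\mathbf a$. In type $B_5$ the value $11$ belongs to the special nilpotent orbit $(3,2^2,1^4)$ of $\mathfrak{so}_{11}$.

| $W$ | a value of $\mathbf a$ | the numbers $l(w_J)$ |
|---|---|---|
| $H_3$ | $6$ | $0,1,2,3,5,15$ |
| $D_4$ | $7$ | $0,1,2,3,6,12$ |
| $F_4$ | $13$ | $0,1,2,3,4,9,24$ |
| $B_5$ | $11$ | $0,1,2,3,4,5,6,7,9,10,16,25$ |

In each row the given value of $\mathbf a$ is not one of the numbers $l(w_J)$. So for no distinguished involution $d$ with that value is $B_d$ an algebra.

**6.3.** In a symmetric group every two-sided cell contains some $w_J$, and every involution is distinguished. Nevertheless the conjecture fails. Consider the involution
$$w=6\,9\,8\,5\,4\,1\,7\,3\,2\in S_9.$$
It is a symmetric variant of the posets of Greene and Kleitman [GK] with no simultaneously optimal partition into chains. We show:

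(a) *$B_w$ is not an algebra.*

The word $w$ is the union of the decreasing subsequences $6,5,4,1$ and $9,8,7,3,2$. Its unique longest decreasing subsequence is $9,8,5,4,3,2$. By Greene's theorem [G], the Robinson–Schensted shape of $w$ has columns of lengths $6$ and $3$.

Suppose that $B_w$ is an algebra. Then $w=yw_Jy^{-1}$ with lengths adding, and $w\sim_{LR}w_J$ by 6.1. Two-sided cells in $S_9$ are given by shapes, so $W_J\cong S_6\times S_3$. The permutation $y$ is increasing on each of the two blocks of $W_J$. Their images under $y$ therefore partition $w$ into decreasing subsequences of lengths $6$ and $3$. But the complement of $9,8,5,4,3,2$ is $6,1,7$, which is not decreasing. This proves (a).

**6.4.** Let $W_I$ be a standard parabolic subgroup of $W$ and let $w\in W_I$. The numbers $\mathbf a(w)$ and $\Delta(w)$ are the same in $W_I$ and in $W$, the first by P12. If $w$ satisfies the conclusion of Theorem 5.1 in $W$, then $y\in W_I$ and $J\subset I$. The obstructions in 6.2 and 6.3 therefore persist in $W$:

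(a) *If $W$ has a standard parabolic subgroup of type $A_8$, $B_5$, $D_4$, $F_4$ or $H_3$, then $W$ contains a distinguished involution $d$ such that $B_d$ is not an algebra.*

This covers all irreducible finite Coxeter groups except the dihedral groups, $A_n$ with $n\le7$, $B_3$ and $B_4$.

**Proposition 6.5.** *Assume that $W$ is finite, and let $\mathfrak m$ be the ideal of elements of positive degree in $R^W$. Let $\overline{\mathcal C}$ be the monoidal category with the same objects as $\mathcal C$ and with morphism spaces $\mathrm{Hom}/\mathfrak m\,\mathrm{Hom}$. If $B_w$ is an algebra in $\overline{\mathcal C}$, then it is an algebra in $\mathcal C$.*

Choose homogeneous lifts $\eta,\mu$ of the structure maps. The endomorphisms $\mu(\eta\otimes1)$ and $\mu(1\otimes\eta)$ have degree $0$ and are congruent to $1$, so they equal $1$. It remains to correct $\mu$ so that it becomes associative.

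The proof of Lemma 2.2, the construction of $\omega$ and the proof of 2.3(b) do not use associativity. The identity $c\,\omega=\omega\,c$ holds as a congruence of morphisms modulo $\mathfrak m$. Put
$$\sigma=\kappa^{-1}\sum_ia_i\lambda^k\otimes b_i=\sum_ia_i'\otimes b_i.$$
Then $\sum_ia_i'b_i=1$, and $c\,\sigma\equiv\sigma\,c$ modulo $\mathfrak m$.

Suppose that the associator $\Omega(a,b,c)=(ab)c-a(bc)$ lies in $\mathfrak m^n\mathrm{Hom}$, where $n\ge1$. For any product one has
$$e\,\Omega(a,b,c)-\Omega(ea,b,c)+\Omega(e,ab,c)-\Omega(e,a,bc)+\Omega(e,a,b)\,c=0.$$
Take $e=b_i$, multiply on the left by $a_i'$, and sum over $i$. Setting $\psi(b,c)=\sum_ia_i'\,\Omega(b_i,b,c)$, we obtain
$$\Omega(a,b,c)\equiv a\,\psi(b,c)-\psi(ab,c)+\psi(a,bc)-\psi(a,b)\,c\pmod{\mathfrak m^{n+1}\mathrm{Hom}}.$$
The morphism $\psi$ has the same degree as $\mu$ and lies in $\mathfrak m^n\mathrm{Hom}$. So $\mu+\psi$ is another homogeneous lift, and its associator lies in $\mathfrak m^{n+1}\mathrm{Hom}$.

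The degrees of $\mathrm{Hom}(B_wB_wB_w,B_w)$ are bounded below, and the associator has a fixed degree. It therefore vanishes after finitely many steps. ∎

**6.6.** The category $\overline{\mathcal C}$ is that of Soergel bimodules over the coinvariant algebra, which is the setting of [MMMTZ]. When $W$ is a Weyl group and $\mathbf k=\mathbf C$, it describes the graded projective endofunctors of the principal block of category $\mathcal O$ [S1]. Thus an indecomposable projective functor can be a graded monad only if its label satisfies the conclusion of Theorem 5.1. For the involutions of 6.2 and 6.3, the algebra constructed in [MMMTZ] on the cell quotient has no associative lift with underlying object $B_d$, either to $\mathcal C$ or to $\overline{\mathcal C}$.

## References

[CH] X. Chen and H. Hu, *Boundedness of Lusztig's a-function for Coxeter groups of finite rank*, arXiv:2503.06432.

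[EH] B. Elias and M. Hogancamp, *Categorical diagonalization of the full twist*, arXiv:1801.00191.

[EW1] B. Elias and G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014).

[EW2] B. Elias and G. Williamson, *Relative hard Lefschetz for Soergel bimodules*, J. Eur. Math. Soc. 23 (2021); arXiv:1607.03271.

[G] C. Greene, *An extension of Schensted's theorem*, Adv. Math. 14 (1974).

[GK] C. Greene and D. J. Kleitman, *The structure of Sperner k-families*, J. Combin. Theory Ser. A 20 (1976).

[GP] M. Geck and G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford University Press, 2000.

[K] F. Klein, doctoral thesis, University of Oxford, 2014.

[L] G. Lusztig, *Hecke algebras with unequal parameters*, CRM Monograph Series 18, Amer. Math. Soc., 2003.

[LV] G. Lusztig and D. A. Vogan, Jr., *Hecke algebras and involutions in Coxeter groups*, arXiv preprint, December 2013.

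[MMMTZ] M. Mackaay, V. Mazorchuk, V. Miemietz, D. Tubbenhauer and X. Zhang, *Simple transitive 2-representations of Soergel bimodules for finite Coxeter types*, Proc. London Math. Soc. 126 (2023).

[S1] W. Soergel, *The combinatorics of Harish-Chandra bimodules*, J. Reine Angew. Math. 429 (1992).

[S2] W. Soergel, *Kazhdan–Lusztig-Polynome und unzerlegbare Bimoduln über Polynomringen*, J. Inst. Math. Jussieu 6 (2007).
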